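\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wi}{\widetilde}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of uniqueness in inverse scattering by an unbounded
rough interface with a buried obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Lu and Zhang: an unbounded
rough interface, an impenetrable obstacle buried under it and the boundary
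condition on the obstacle are determined by near-field data at one frequency,
with point sources and receivers on line segments above the interface. We apply
the solution operators of two scatterers to a smooth function supported in a
small disc. If the scatterers differ but the data agree, this gives an inequality
which is violated by a truncated pole or a truncated logarithm. No interior
transmission problem is needed, and no Green's function has to be constructed or
estimated for sources near the scatterer. The well-posedness of the direct
problem is proved as well, and the interface may be the graph of any bounded
continuous function.
\end{abstract}

\section{Introduction}\label{sec1}

This paper deals with time-harmonic waves in a plane filled by two homogeneous
media. The media meet along an unbounded rough interface, and the lower one
contains an impenetrable, possibly partly coated, obstacle. Such a model
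describes, for example, the search for an object under the ground or the sea bed.
The direct problem for rough surfaces can be treated by the variational method of
Chandler-Wilde and Monk \cite{CM}, which rests on a Rellich identity; see
\cite{LR} for penetrable layers and \cite{CE} for point source incidence.

For the inverse problem, Lu and Zhang \cite[Theorem 5.1]{LZ} proved that point
sources and receivers on line segments above the interface determine the
interface, the obstacle and its boundary condition. Their proof belongs to the
method of singular sources of Isakov \cite{Isakov} and Kirsch and Kress \cite{KK}.
The main difficulty is that both the field and its normal derivative are
continuous across the interface, so that the interface scatters only weakly. To
overcome it, they solve the scattering problem for hyper-singular sources, bound
the solutions uniformly as the source approaches the interface, and approximate
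them by point source fields. They then apply, following Yang, Zhang and Zhang
\cite{YZZ}, the well-posedness of an interior transmission problem in a small
domain. Interior transmission problems are also the tool of the later papers
\cite{YLZ}, on locally rough interfaces with embedded obstacles, and \cite{WY}, on
globally rough interfaces without obstacles.

For a bounded penetrable medium, a more direct argument is known. Potthast
\cite{Potthast} and, recently, Liu, Hu, Xiang and Zhang \cite{LHXZ} avoid the
interior transmission problem. The latter authors use the Lippmann--Schwinger
equation to show that a derivative of the scattered field, evaluated at the source,
blows up as the source tends to the boundary. This is the closest argument to ours
that we know. It still requires the fields of sources arbitrarily close to the
boundary, uniform bounds for them and an analysis of their leading singularity.

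In this paper, we prescribe the solution instead of the source. A smooth function
$v$ supported in a small disc is an exact solution for each of two scatterers, with
sources which are read off from the equations. If the data agree, the parts of
these sources lying above the interfaces have the same effect there, and they
cancel in a one-line identity. If the interfaces differ, what remains is
\[
 \|v\|_{L^2(B^-)}\le C\big(\|v\|_{L^{3/2}(B^-)}+\|\Delta v\|_{L^{3/2}(B^-)}\big),
\]
where $B^-$ is the part of the disc under the higher interface. A truncation of
$1/(x_1+ix_2)$ shows that this is false. The obstacle is found by the same splitting
of the source, and the boundary condition by comparing the ranges of the two
solution operators. From the direct problem we need only that the solution operator
is bounded and symmetric, and point sources occur only on the segment where they
are given.

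Several ingredients are not new. Our identity is a localized relative of
Alessandrini's identity \cite{Al}. The final contradiction, that $|x|^{-1}$ is not
square integrable in a sector, is also the one in \cite{LZ}, and the step for the
obstacle is a version of the argument of \cite{KK}. The treatment of the direct
problem follows the method of \cite{CM,LR}; it is included so that no result of
\cite{LZ} has to be assumed.

The paper is arranged as follows. Section \ref{sec2} states the direct problem and
Section \ref{sec3} proves that it is well-posed. Section \ref{sec4} writes the
measured fields in terms of the solution operator. The uniqueness theorem is stated
and proved in Section \ref{sec5}.

\section{The direct problem and its weak formulation}\label{sec2}

In this section, we fix the notation and the assumptions. Let $f$ be a bounded
continuous function on $\R$ with $\inf f>0$; in \cite{LZ} it is also of class $C^2$.
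The interface $\G$ is the graph of $f$, and $\Om_1$ and $\Om_2$ are the open regions
above and below $\G$. The obstacle $D$ is a bounded open set, possibly empty, with
$C^2$ boundary and $\ov D\subset\Om_2$. As usual, $\R^2\setminus\ov D$ is assumed
to be connected, since a closed cavity cannot be detected. Let
$\pa D=\ov{\g_1}\cup\ov{\g_2}$ with disjoint, relatively open sets $\g_1$ and
$\g_2$, and put
\[
 \B u=\frac{\pa u}{\pa\nu}+i\beta u\quad\text{on }\g_1,\qquad
 \B u=u\quad\text{on }\g_2 .
\]
Here $\nu$ is the normal pointing out of $D$, and $\beta\ge0$ is bounded and
continuous on $\g_1$. Set $q=k_j^2$ in $\Om_j$, where
\[
 k_1>0,\qquad 0<\re k_2^2\ne k_1^2,\qquad \im k_2^2\ge0 .
\]
Throughout the paper, one of the following is assumed; these cover the two cases
of \cite{LZ}:
\begin{itemize}
\item[(i)] $\im k_2^2>0$;
\item[(ii)] $\im k_2^2=0$, and either $\beta>0$ at some point of $\g_1$ or
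$D=\varnothing$.
\end{itemize}

Write $\G_t=\{x_2=t\}$. Choose $h>\sup f$ so large that the strip
$S=\{|x_2|<h\}$ contains $\ov D$, and let $\Om=S\setminus\ov D$. Denote by
$\hat u(\xi,x_2)$ the unitary Fourier transform of $u$ in $x_1$, and let
$\mu_j(\xi)=\sqrt{k_j^2-\xi^2}$ with $\re\mu_j\ge0$ and $\im\mu_j\ge0$. The
radiation conditions are the angular spectrum representations
\begin{equation}\label{rad}
\begin{aligned}
 \hat u(\xi,x_2)&=e^{i\mu_1(x_2-h)}\,\hat u(\xi,h), && x_2>h,\\
 \hat u(\xi,x_2)&=e^{-i\mu_2(x_2+h)}\,\hat u(\xi,-h), && x_2<-h .
\end{aligned}
\end{equation}
They remain true when $h$ is increased. Let
$V=\{u\in H^1(\Om):u=0\text{ on }\g_2\}$, with the norm of $H^1(\Om)$.

\medskip
{\bf Boundary value problem (BVP):} Given $g\in L^2(\Om)$, extended by zero, find
$u$ with $u|_\Om\in V$ such that $-(\Delta+q)u=g$ in $\R^2\setminus\ov D$,
$\B u=0$ on $\pa D$, and \eqref{rad} holds.
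\medskip

The equation is meant in the sense of distributions. For $f\in C^2$ it thus contains
the continuity of $u$ and of its normal derivative across $\G$. Let $T_j$ be the
Fourier multiplier $i\mu_j$, which is bounded from $H^{1/2}(\R)$ to $H^{-1/2}(\R)$.
On $V$ we define the bounded \emph{bilinear} form
\[
 a(u,v)=\int_\Om(\nabla u\cdot\nabla v-quv)\dd x-\int_{\G_h}vT_1u\dd s
 -\int_{\G_{-h}}vT_2u\dd s-i\int_{\g_1}\beta uv\dd s .
\]
It is symmetric because $\mu_j$ is even. Define $A:V\to V^*$ by $(Au)(v)=a(u,v)$,
and identify a function $g$ with the functional $v\mapsto\int_\Om gv\dd x$.
By Plancherel's theorem, the extension of $u\in V$ by \eqref{rad} is of class $H^1$
on every wider strip. It solves the Helmholtz equation outside $\ov S$, with outward
normal derivatives $T_1u$ on $\G_h$ and $T_2u$ on $\G_{-h}$. Hence, by Green's
formula, (BVP) is equivalent to $Au=g$. We always extend solutions in this way.
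Plancherel's theorem also gives
\begin{align}
 \re a(u,\ov u)&\ge\int_\Om\big(|\nabla u|^2-\re q\,|u|^2\big)\dd x,\label{real}\\
 -\im a(u,\ov u)&=\int_\Om\im q\,|u|^2\dd x+\int_{\g_1}\beta|u|^2\dd s\notag\\
 &\quad+\int_\R\big(\re\mu_1\,|\hat u(\xi,h)|^2
 +\re\mu_2\,|\hat u(\xi,-h)|^2\big)\dd\xi .\label{imag}
\end{align}

We shall use \emph{unique continuation}: a solution of $(\Delta+q)w=0$ in a connected
open set vanishes identically if it vanishes on a nonempty open subset. For our $q$
this is elementary. The solution is real analytic off $\G$. If it vanishes on one
side of $\G$ near a point of $\G$, then it satisfies the constant coefficient
equation of the other side in a full neighbourhood of that point, so it is analytic,
and zero, there.

\section{Well-posedness of the weak formulation}\label{sec3}

In this section, we show that $A$ is invertible. We begin with the problem without
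an obstacle, whose form and operator on $H^1(S)$ are denoted by $a_0$ and $A_0$.

\begin{lemma}\label{lem1}
There is a constant $C$ such that $\|u\|_{H^1(S)}\le C\|A_0u\|_{H^1(S)^*}$ for all
$u\in H^1(S)$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(S)$. Suppose first that $A_0u=g\in L^2(S)$, and
put $M=\|g\|\,\|u\|+\|g\|^2$, so that $|a_0(u,\ov u)|\le M$. On a wider strip, $u$ is
of class $H^1$ and $\Delta u$ is of class $L^2$. Therefore $u\in H^2(S)$. Set
\begin{gather*}
 \rho=\re q,\qquad \kappa=k_1^2-\re k_2^2,\qquad
 \sigma=\operatorname{sgn}\kappa,\qquad m(x_2)=x_2+\sigma h,\\
 u_\G(x_1)=u(x_1,f(x_1)),\qquad
 I=\int_{\G_{\sigma h}}\big(|\pa_2u|^2-|\pa_1u|^2+\rho|u|^2\big)\dd s .
\end{gather*}
Then we have the Rellich identity
\begin{equation}\label{rellich}
\begin{aligned}
 2\|\pa_2u\|^2+\int_\R\kappa\,m(f)\,|u_\G|^2\dd x_1
 ={}&2hI+\int_S\big(|\nabla u|^2-\rho|u|^2\big)\dd x\\
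 &-2\re\int_Sm\,\pa_2\ov u\,(\Delta u+\rho u)\dd x .
\end{aligned}
\end{equation}
Indeed, for $u\in C_0^\infty(\R^2)$ an integration by parts in $x_1$ turns the last
term into
\[
 -\int_Sm\,\big(\pa_2|\pa_2u|^2-\pa_2|\pa_1u|^2+\rho\,\pa_2|u|^2\big)\dd x .
\]
Now integrate by parts along each vertical line, on which $\rho$ jumps by $\kappa$ at
$x_2=f(x_1)$, and note that $m(-\sigma h)=0$. This gives \eqref{rellich}, which
extends to $H^2(S)$ by density.

On the left, $\kappa\,m(f)\ge|\kappa|(h-\sup f)>0$. On the right, let $j=1$ if
$\sigma=1$ and $j=2$ if $\sigma=-1$. Since
$|\mu_j|^2+\re(\mu_j^2)=2(\re\mu_j)^2$ and $\re\mu_j\le|k_j|$, we get from
\eqref{rad} and \eqref{imag} that
\[
 I=2\int_\R(\re\mu_j)^2\,|\hat u(\xi,\sigma h)|^2\dd\xi\le2|k_j|M .
\]
The second term is at most $M$ by \eqref{real}. Finally,
$\Delta u+\rho u=-g-i(\im q)u$, so $\|\Delta u+\rho u\|^2\le CM$ by \eqref{imag}.
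Young's inequality now yields $\|\pa_2u\|^2+\|u_\G\|^2_{L^2(\R)}\le CM$. Integrating
$\pa_2u$ vertically from $\G$ gives $\|u\|^2\le CM$, and then \eqref{real} gives
$\|u\|_{H^1(S)}^2\le CM$. Hence $\|u\|_{H^1(S)}\le C\|g\|$.

For general $u$, let $\lambda=1+\sup|q|$. By \eqref{real} and the Lax--Milgram
theorem, there is $u_0$ with $(A_0+\lambda)u_0=A_0u$ and
$\|u_0\|_{H^1(S)}\le\|A_0u\|_{H^1(S)^*}$. Since $A_0(u-u_0)=\lambda u_0\in L^2(S)$,
the first case applies to $u-u_0$.
\end{proof}

\begin{theorem}\label{thm1}
The operator $A$ has a bounded inverse $R:V^*\to V$, and
\begin{equation}\label{sym}
 \int_\Om\phi\,R\psi\dd x=\int_\Om\psi\,R\phi\dd x,\qquad\phi,\psi\in L^2(\Om).
\end{equation}
\end{theorem}

\begin{proof}
Let $Au=0$. If $D=\varnothing$, then $u=0$ by Lemma \ref{lem1}. Otherwise we use
\eqref{imag}. In case (i), $u=0$ in $\Om\cap\Om_2$. In case (ii), $u=0$ on an arc of
$\g_1$, and the boundary condition shows that its extension by zero across this arc
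still solves the equation. In both cases $u=0$ by unique continuation. So $A$ is
injective.

Suppose that $\|u_n\|_V=1$ and $Au_n\to0$. By injectivity $u_n\to0$ weakly in $V$,
hence strongly in $L^2$ on bounded subsets of $\Om$. Choose $\theta$ with
$1-\theta\in C_0^\infty(S)$ and $\theta=0$ near $\ov D$. For $v\in H^1(S)$,
\[
 a_0(\theta u_n,v)=a(u_n,\theta v)
 +\int_\Om u_n\,(2\nabla\theta\cdot\nabla v+v\Delta\theta)\dd x .
\]
Thus $A_0(\theta u_n)\to0$ in $H^1(S)^*$, and $\theta u_n\to0$ in $H^1(S)$ by Lemma
\ref{lem1}. It follows that $u_n\to0$ in $L^2(\Om)$, and then in $V$ by \eqref{real},
a contradiction. So $A$ is bounded below. Its range is therefore closed, and it is
dense because $A$ is symmetric and injective. Both sides of \eqref{sym} equal
$a(R\phi,R\psi)$.
\end{proof}

\section{The scattering problem with incident point sources}\label{sec4}

In this section, we express the data through $R$, replacing the point source by a
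smooth source as in \cite{CE,LZ}. Let $z\in\Om_1\cap S$ and $z'=(z_1,-z_2)$. The
incident wave of \cite{LZ} is
\[
 u^{\rm i}(x;z)=\tfrac i4H_0^{(1)}(k_1|x-z|)-\tfrac i4H_0^{(1)}(k_1|x-z'|).
\]
This function and its gradient are $O(|x|^{-3/2})$ in $S$. For $x_2>z_2$ its Fourier
transform is $(2\pi)^{-1/2}e^{-i\xi z_1}e^{i\mu_1x_2}\sin(\mu_1z_2)/\mu_1$, so it
satisfies the first condition in \eqref{rad}.

\medskip
{\bf Scattering problem (SP):} Find the scattered field $u(\cdot;z)$, of class $H^1$
in $\Om\cap\Om_1$ and in $\Om\cap\Om_2$ and satisfying \eqref{rad}, such that the
total field, given by $u^{\rm t}=u^{\rm i}+u$ in $\Om_1$ and $u^{\rm t}=u$ in
$\Om_2\setminus\ov D$, satisfies $-(\Delta+q)u^{\rm t}=\delta_z$ in
$\R^2\setminus\ov D$ and $\B u^{\rm t}=0$ on $\pa D$.
\medskip

Take $\eta\in C_0^\infty(\Om_1\cap S)$ with $\eta=1$ near $z$, and put
\[
 g_z=\delta_z+(\Delta+k_1^2)(\eta u^{\rm i})
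 =2\nabla\eta\cdot\nabla u^{\rm i}+u^{\rm i}\Delta\eta\in C_0^\infty(\Om_1\cap S).
\]
Then (SP) says that $u^{\rm t}-\eta u^{\rm i}$ solves (BVP) with $g=g_z$. By Theorem
\ref{thm1} it has exactly one solution, namely
\begin{equation}\label{total}
 u^{\rm t}(\cdot;z)=\eta u^{\rm i}(\cdot;z)+Rg_z .
\end{equation}
The first expression for $g_z$ also shows that
\begin{equation}\label{mean}
 \int g_z\,w\dd x=w(z)\qquad\text{if }(\Delta+k_1^2)w=0\text{ near }
 \operatorname{supp}\eta .
\end{equation}

\section{The inverse scattering problem}\label{sec5}

In this section, we prove the uniqueness theorem. Let $\Sigma_s\subset\G_b$ and
$\Sigma_r\subset\G_c$ be segments of positive length on horizontal lines lying above
the interface.

\medskip
{\bf Inverse scattering problem (ISP):} Given $k_1$, $k_2$ and $u(x;z)$ for
$x\in\Sigma_r$ and $z\in\Sigma_s$, find $\G$, $D$ and $\B$.
\medskip

Let $(\G,D,\B)$ and $(\wi\G,\wi D,\wi\B)$ be two scatterers as in Section \ref{sec2},
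both lying under $\G_b$ and $\G_c$. A tilde marks the objects belonging to the second
one. We use the same $h>\max(b,c)$ for both. For $z\in\Sigma_s$ we choose $\eta$
supported in $\Om_1\cap\wi\Om_1\cap S$, so that $g_z$ is also the same. By
\eqref{total}, equality of the data means that
\begin{equation}\label{data}
 Rg_z=\wi Rg_z\quad\text{on }\Sigma_r\quad\text{for all }z\in\Sigma_s .
\end{equation}

\begin{lemma}\label{lem2}
Assume \eqref{data}. Let $W\supset\Om_1\cap\wi\Om_1$ be a connected open set which
does not meet $\ov D\cup\ov{\wi D}$ and in which $q=\wi q$ almost everywhere. If
$\phi\in L^2(S)$ vanishes outside $W$, then $R\phi=\wi R\phi$ in $W$.
\end{lemma}

\begin{proof}
Let $E=R-\wi R$. For such $\phi$, the function $w=E\phi$ solves $(\Delta+q)w=0$ in
$W$. We claim that $w=0$ in $W$ if $w=0$ on $\Sigma_r$ or on $\Sigma_s$. Indeed, $w$
is analytic in $\Om_1\cap\wi\Om_1$, so it then vanishes on the whole line $\G_t$,
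where $t=c$ or $t=b$. For $x_2>t$ we have $\pa_2^2\hat w+\mu_1^2\hat w=0$, and
\eqref{rad} gives $\hat w(\xi,x_2)=e^{i\mu_1(x_2-t)}\hat w(\xi,t)=0$. The claim
follows by unique continuation.

By \eqref{data} and the claim, $Eg_z=0$ in $W$ for all $z\in\Sigma_s$. For general
$\phi$, \eqref{mean} and \eqref{sym} now give
\[
 (E\phi)(z)=\int g_z\,E\phi\dd x=\int\phi\,Eg_z\dd x=0,\qquad z\in\Sigma_s,
\]
and the claim applies again.
\end{proof}

Removing a point from $\g_1$ or $\g_2$ does not change the direct problem.
Accordingly, $\B=\wi\B$ means that $\g_j$ and $\wi\g_j$ have the same closure for
$j=1,2$, and that $\beta=\wi\beta$ on $\g_1\cap\wi\g_1$.

\begin{theorem}\label{main}
If $u(x;z)=\wi u(x;z)$ for all $x\in\Sigma_r$ and $z\in\Sigma_s$, then $\G=\wi\G$,
$D=\wi D$ and $\B=\wi\B$.
\end{theorem}

\begin{proof}
The first two steps take place in a small disc $B$ with centre $p$ and
$\ov B\subset S$, which $\G$ or $\pa D$ divides into two open parts $B^+$ and $B^-$.
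For $v\in C_0^\infty(B)$ we write
\[
 N_s(v)=\|v\|_{L^s(B^-)}+\|\Delta v\|_{L^s(B^-)},
\]
and $C$ denotes constants independent of $v$. Both steps use the following test
functions. Let $H(x)$ be $1/(x_1+ix_2)$ or $\log|x|$, let $z_j\in B^+$ tend to $p$,
and fix $\chi\in C_0^\infty(B)$ with $\chi=1$ near $p$. Choose any
\begin{equation}\label{test}
 v_j\in C_0^\infty(B)\quad\text{with}\quad v_j(x)=\chi(x)H(x-z_j)\ \text{ near }\ov{B^-}.
\end{equation}
Since $H$ is harmonic off the origin and $\chi$ is constant near $p$, the functions
$\Delta v_j$ are uniformly bounded on $B^-$. So $N_s(v_j)$ is bounded whenever
$H\in L^s_{\rm loc}(\R^2)$.

\medskip
{\bf Step 1.} The interfaces coincide.

If not, we may assume that some point $p\in\G$ lies above $\wi\G$. We may also assume
that $\Om_2$ contains a sector with vertex $p$. This is automatic if $f\in C^1$. In
general, replace $p$ by a point of $\G$ nearest to a point slightly below $p$. Take
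$B$ with $\ov B\subset\wi\Om_1\setminus\ov D$, and let $B^+=B\cap\Om_1$ and
$B^-=B\cap\Om_2$.

Let $v\in C_0^\infty(B)$. The functions $Av=-(\Delta+q)v$ and
$\wi Av=-(\Delta+\wi q)v$ agree in $B^+$. We split them as
\[
 Av=\phi+r,\qquad\wi Av=\phi+\wi r,
\]
where $\phi$ vanishes outside $B^+$ and $r,\wi r$ vanish outside $B^-$. Then
$v=R\phi+Rr=\wi R\phi+\wi R\wi r$ in $B$. Lemma \ref{lem2} with
$W=\Om_1\cap\wi\Om_1$ shows that
\begin{equation}\label{cancel}
 Rr=\wi R\wi r\quad\text{in }B^+ .
\end{equation}
In $B^-$ we have $\wi r-r=(k_2^2-k_1^2)v$. Since $\ov v=RA\ov v=\wi R\wi A\ov v$ in
$B$, the symmetry \eqref{sym} gives
\begin{equation}\label{key}
 (k_2^2-k_1^2)\int_{B^-}|v|^2\dd x=\int_B(\wi r-r)\,\ov v\dd x
 =\int_B\big((\wi R\wi r)(\wi A\ov v)-(Rr)(A\ov v)\big)\dd x .
\end{equation}
The last integrand vanishes in $B^+$, by \eqref{cancel} and because
$A\ov v=\wi A\ov v$ there. By Theorem \ref{thm1} and the embedding
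$H^1(B)\subset L^3(B)$, both $R$ and $\wi R$ are bounded from $L^{3/2}(B)$ to
$L^3(B)$. So H\"older's inequality on $B^-$ yields
\begin{equation}\label{ineq1}
 \int_{B^-}|v|^2\dd x\le C\,N_{3/2}(v)^2 .
\end{equation}
Now use \eqref{test} with $H(x)=1/(x_1+ix_2)$ and $z_j=p+(0,1/j)$ for large $j$. The
right-hand side of \eqref{ineq1} stays bounded, so
$\int_{B^-}|\chi|^2|x-p|^{-2}\dd x<\infty$ by Fatou's lemma. This is false, since
$B^-$ contains a sector with vertex $p$. Hence $\G=\wi\G$ and $q=\wi q$.

\medskip
{\bf Step 2.} The obstacles coincide.

Let $W$ be the unbounded component of $\R^2\setminus(\ov D\cup\ov{\wi D})$; it
satisfies the hypotheses of Lemma \ref{lem2}. If $D\ne\wi D$, then $W$ differs from
one of the two exteriors, say from $\R^2\setminus\ov{\wi D}$. That set is connected,
so it contains a point $p\in\pa W$, and necessarily $p\in\pa D$. As $\pa D$ is of
class $C^2$, all points outside $\ov D$ and close to $p$ belong to $W$. After moving
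$p$ slightly along $\pa D$, we can therefore choose $B$ with
$\ov B\subset\Om_2\setminus\ov{\wi D}$ such that $B^+=B\setminus\ov D$ lies in $W$
and $B\cap\pa D$ lies in one of $\g_1$, $\g_2$. Let $B^-=B\cap D$.

For $v\in C_0^\infty(B)$, split $\wi Av=\phi+\wi r$ as before and put
$w=\wi R\wi r$. By Lemma \ref{lem2},
\begin{equation}\label{rep}
 R\phi=\wi R\phi=v-w\quad\text{in }B^+ .
\end{equation}
In $B$ we have $\Delta w=-k_2^2w-\wi r$. So
$\|w\|_{L^3(B)}+\|\Delta w\|_{L^3(B)}\le CN_3(v)$, by the bound for $\wi R$ used in
Step 1. Write $w$ as a harmonic function plus the Newtonian potential of
$\Delta w|_B$. Since $\nabla\log|x|\in L^{3/2}_{\rm loc}(\R^2)$, we obtain
$w\in C^1(B)$ and $|w(p)|+|\nabla w(p)|\le CN_3(v)$. By \eqref{rep}, $R\phi$ is then
$C^1$ up to $B\cap\pa D$, and its boundary condition holds pointwise there.
Therefore
\begin{equation}\label{ineq2}
 |\B v(p)|=|\B w(p)|\le C\,N_3(v).
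\end{equation}
Now use \eqref{test} with $H(x)=\log|x|$ and $z_j=p+\nu(p)/j$ for large $j$. The
right-hand side of \eqref{ineq2} stays bounded. But $v_j(p)=-\log j$ and
$\pa_\nu v_j(p)=-j$, so $|\B v_j(p)|\ge\log j$ for either boundary condition. This
contradiction shows that $D=\wi D$.

\medskip
{\bf Step 3.} The boundary conditions coincide.

Lemma \ref{lem2} with $W=\R^2\setminus\ov D$ now gives $R\phi=\wi R\phi$ for all
$\phi\in L^2(\Om)$. Since $L^2(\Om)$ is dense in $V^*$ and in $\wi V^*$, each of $V$
and $\wi V$ is the closure of $R(L^2(\Om))$ in $H^1(\Om)$. Hence $V=\wi V$, and then
$R=\wi R$ and $a=\wi a$.

A smooth bump function with small support around a point of $\g_1\cap\wi\g_2$ would
belong to $V$ but not to $\wi V$. So $\g_1\cap\wi\g_2=\varnothing$, and likewise
$\wi\g_1\cap\g_2=\varnothing$. As these sets are open in $\pa D$, it follows that
$\g_j$ and $\wi\g_j$ have the same closure for $j=1,2$. Finally, $a=\wi a$ gives
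$\int_{\g_1}\beta|v|^2\dd s=\int_{\wi\g_1}\wi\beta|v|^2\dd s$ for all $v\in V$.
Taking bump functions around the points of $\g_1\cap\wi\g_1$, we get
$\beta=\wi\beta$ there. Thus $\B=\wi\B$.
\end{proof}

\begin{remark}{\rm
The wave number $k_2$ need not be known; compare \cite{YLZ,WY}. If the second
scatterer has its own admissible $\wi k_2$, Lemma \ref{lem2} and Step 1 are
unchanged and give $\G=\wi\G$. Now repeat Step 1 in a disc centred on the common
interface and disjoint from both obstacles. The factor in \eqref{key} becomes
$k_2^2-\wi k_2^2$, and since \eqref{ineq1} is false, this factor must vanish.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, {\em Stable determination of conductivity by boundary
measurements}, Appl. Anal., 27 (1988), 153--172.

\bibitem{CE} S.N. Chandler-Wilde and J. Elschner, {\em Variational approach in
weighted Sobolev spaces to scattering by unbounded rough surfaces}, SIAM J. Math.
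Anal., 42 (2010), 2554--2580.

\bibitem{CM} S.N. Chandler-Wilde and P. Monk, {\em Existence, uniqueness, and
variational methods for scattering by unbounded rough surfaces}, SIAM J. Math.
Anal., 37 (2005), 598--618.

\bibitem{Isakov} V. Isakov, {\em On uniqueness in the inverse transmission
scattering problem}, Comm. Partial Differential Equations, 15 (1990), 1565--1587.

\bibitem{KK} A. Kirsch and R. Kress, {\em Uniqueness in inverse obstacle
scattering}, Inverse Problems, 9 (1993), 285--299.

\bibitem{LR} A. Lechleiter and S. Ritterbusch, {\em A variational method for wave
scattering from penetrable rough layers}, IMA J. Appl. Math., 75 (2010), 366--391.

\bibitem{LHXZ} C. Liu, G. Hu, J. Xiang and J. Zhang, {\em Uniqueness to inverse
acoustic and elastic medium scattering problems with hyper-singular source method},
arXiv:2404.06821, 2024.

\bibitem{LZ} Y. Lu and B. Zhang, {\em Direct and inverse scattering problems by an
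unbounded rough interface with buried obstacles}, arXiv:1610.03515, 2016.

\bibitem{Potthast} R. Potthast, {\em Point Sources and Multipoles in Inverse
Scattering Theory}, Chapman \& Hall/CRC, Boca Raton, 2001.

\bibitem{WY} C. Wu and J. Yang, {\em Direct and inverse acoustic scattering by
global rough surfaces}, arXiv:2406.06129, 2024.

\bibitem{YLZ} J. Yang, J. Li and B. Zhang, {\em Simultaneous recovery of a locally
rough interface and the embedded obstacle with its surrounding medium},
arXiv:2102.01855, 2021.

\bibitem{YZZ} J. Yang, B. Zhang and H. Zhang, {\em Uniqueness in inverse acoustic
and electromagnetic scattering by penetrable obstacles with embedded objects},
arXiv:1305.0917, 2013.

\end{thebibliography}
\end{document}
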